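\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=2.5cm,bottom=2cm,left=1.75cm,right=1.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\OO}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Phase transitions in anomalous localised resonance\\ from the area inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexopoulos recently classified the power dissipated by a family of noncircular planar shells of permittivity $-1+c\ell^p+i\ell$ as the loss $\ell$ vanishes, found the sharp boundary beyond which the power-normalized field disappears, and computed the energy left at that boundary. We give a short, elementary proof of all three theorems, threshold cases included. The shape of the core enters only through the positivity of the Dirichlet integral inside one conformal level curve. This inequality and a $2\times2$ linear system reduce the power and the exterior field to their circular counterparts in a single step. No layer potentials, Faber polynomials, Grunsky matrices or Fredholm theory are needed. The proof covers every conformal map that remains univalent sufficiently far into the core, and gives sharpness along every divergent-power sequence.
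\end{abstract}

\section{Introduction}
A coating whose permittivity is close to $-1$ supports surface modes of arbitrarily high angular order. When its absorption is small, a nearby source can excite them so strongly that the dissipated power becomes very large, although the field far away stays bounded. This anomalous localised resonance was discovered for coated cylinders in \cite{nmm} and connected with cloaking in \cite{milton}.

We are concerned with the two-dimensional quasistatic problem in which the shell has permittivity $s_\ell=-1+c\ell^p+i\ell$ and the loss $\ell$ tends to zero. For $p<1$ the detuning $c\ell^p$ exceeds the loss, and $s_\ell$ meets the resonances of the shell one at a time. Alexopoulos \cite{alexopoulos} studied this problem for a smooth dipole source and for the image of the annulus $\rho<|w|<1$ under $w\mapsto w+\varepsilon w^{-2}$, with $\varepsilon$ small and fixed. That paper has three main theorems. The first decides whether the power diverges, oscillates or vanishes. The second identifies $r_c=\rho^{-1/(2\min(p,1))}$ as the conformal radius beyond which the normalized field disappears. The third computes the normalized energy outside this radius at the resonances. Our purpose is to prove these theorems by a simpler method.

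For the undetuned permittivity $-1+i\ell$, concentric disks \cite{ammari} and confocal ellipses \cite{chung} have been treated by diagonalizing a Neumann--Poincar\'e-type operator. Other configurations have been reached by variational principles \cite{kohn}, and by reflections combined with three-spheres inequalities \cite{nguyen}. For domains bounded by conformal level curves, the Neumann--Poincar\'e operator is an infinite matrix of Grunsky coefficients \cite{junglim,choilimshipman}. The proof in \cite{alexopoulos}, which is the only earlier one we know, starts from this framework. It computes the Grunsky matrix, represents the core by Faber polynomials, and constructs a self-adjoint block operator. The resolvent of that operator is then compared with the circular one by two Fredholm arguments, an unweighted one for the power and a weighted one for the exterior field.

We replace these constructions by one a priori estimate on the solution. If the conformal map is univalent some way into the core, the pulled-back potential solves the circular transmission problem on a larger annulus. The only trace of the geometry is that, inside the inner interface, the growing modes $a_n$ are accompanied by decaying modes $e_n$. Since a Dirichlet integral is nonnegative,
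\begin{equation}\label{idea}
 \sum_{n\ge1}r_*^{2n}\|e_n\|^2\le\sum_{n\ge1}r_*^{-2n}\|a_n\|^2
 \qquad\text{for some fixed }r_*>r_c .
\end{equation}
The shell reflects $e_n$ back into $a_n$ with a scalar coefficient that is $O(r_c^{2n})$ and tends to zero for each $n$. The reflected part can therefore be absorbed in the left side of~\eqref{idea}. The resulting bound on $(e_n)$ controls the power and the exterior field together, and only geometric series remain to be summed. The argument never uses a formula for the conformal map, so the theorems extend to a much larger class of shells.

Inequality~\eqref{idea} is classical. It is the area argument behind the Grunsky inequalities \cite[Chapter~4]{duren}, which also appear in \cite{choilimshipman}. The link between injective analytic continuation of a boundary and exponential decay of its Neumann--Poincar\'e eigenvalues is established in \cite{ando}. The circular mode calculation goes back to \cite{nmm,milton,ammari}. From \cite{alexopoulos} we keep the material coordinate $\zeta$, the shell coordinates, the choice of circular comparator, and the analysis of the circular sums by a nearest pole along crossings and gaps. Our contribution is the comparison by absorption, together with the shorter route from it to the three theorems.

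Section~\ref{framework} states the results. Section~\ref{conformal} sets up the mode expansions and proves~\eqref{idea}, and Section~\ref{sec:uniform} derives the comparison. The power is classified in Section~\ref{sec:power}, and the two theorems on the exterior field follow in Section~\ref{sec:localisation}. The lemmas are direct calculations, carried out in the appendices. No result of \cite{alexopoulos} is assumed.

\begin{notation}
All asymptotic statements refer to $\ell\downarrow0$, possibly along a specified sequence. We write $X\lesssim Y$ if $X\le CY$ for all small $\ell$, with $C$ independent of $\ell$ and of the mode index $n$. We write $X\asymp Y$ if also $Y\lesssim X$, and $X\sim Y$ if $X/Y\to1$. We identify $\mathbb R^2$ with $\mathbb C$.
\end{notation}

\section{Problem and main results}\label{framework}
The equation, source and observables are those of \cite{alexopoulos}. The geometric hypothesis is weaker.

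\subsection{Problem setting}
Let $\Omega_i$ and $\Omega_e$ be the interiors of analytic Jordan curves, with $\overline{\Omega_i}\subset\Omega_e$. We call $\Omega_i$ the core and $\Omega_s=\Omega_e\setminus\overline{\Omega_i}$ the shell. Fix a real $c\ne0$ and $p>0$. For $\ell>0$, let the permittivity $\sigma_\ell$ equal $s_\ell=-1+c\ell^p+i\ell$ in $\Omega_s$ and $1$ elsewhere. Given $f\in C_c^\infty(\mathbb R^2\setminus\overline{\Omega_e})$ with $\int f=0$, the potential $u_\ell\in H^1_{\rm loc}(\mathbb R^2)$ is defined by
\begin{equation}\label{pde}
 \nabla\cdot(\sigma_\ell\nabla u_\ell)=f,\qquad \nabla u_\ell\in L^2(\mathbb R^2),\qquad
 u_\ell(z)=O(|z|^{-1})\quad\text{as }|z|\to\infty .
\end{equation}
This problem has exactly one solution. Indeed, with $\phi=\arg s_\ell\in(0,\pi)$, the real part of $e^{-i\phi/2}\sigma_\ell$ has a positive lower bound. The Lax--Milgram theorem therefore applies on the space of finite-energy functions modulo constants, on which $f$ is a bounded functional by Poincar\'e's inequality. A finite-energy harmonic function near infinity is a constant plus $O(|z|^{-1})$, and the decay condition fixes the constant.

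The free field and the dissipated power are
\[
 F=\frac1{2\pi}\log|\cdot|*f\qquad\text{and}\qquad E(\ell)=\ell\int_{\Omega_s}|\nabla u_\ell|^2 .
\]

\subsection{Fixed geometry, source and observation regions}
Fix $0<\rho<1$ and put $\tau=\min(p,1)$ and $r_c=\rho^{-1/(2\tau)}$. Let $\Psi$ satisfy $\Psi(w)=w+O(1)$ at infinity, and assume that
\begin{equation}\label{hyp}
 \Psi\text{ is holomorphic and injective on }\{|w|>\rho_0\}\quad\text{for some }0<\rho_0<\rho/r_c .
\end{equation}
For $r>\rho_0$, the curve $\Psi(\{|w|=r\})$ is an analytic Jordan curve with exterior $\OO_r=\Psi(\{|w|>r\})$. Denote its interior by $D_r$, and take $\Omega_i=D_\rho$ and $\Omega_e=D_1$.

Fix $R>1$ and $z_0=\Psi(R)$. Let $\chi$ be a smooth real radial function of integral one, supported in a disk about the origin of radius less than $\operatorname{dist}(z_0,\overline{\Omega_e})$. The source, its conformal distance and the exterior scattered energy are
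\[
 f=\frac{\partial}{\partial x_1}\chi(\cdot-z_0),\qquad
 \alpha=\frac{2\log R}{\log(1/\rho)}>0,\qquad
 S_r(\ell)=\int_{\OO_r}|\nabla(u_\ell-F)|^2\quad(r>1).
\]
These assumptions are in force throughout the paper.

\begin{remark}[The shells of \cite{alexopoulos}]\label{family}
In \cite{alexopoulos}, $\Psi(w)=w+\varepsilon w^{-2}$ with $0<|\varepsilon|<\rho^3/16$ and $\eta:=\sqrt{2|\varepsilon|/\rho^3}<\rho^{1/\tau}$. The quotient
\[
 \frac{\Psi(w)-\Psi(v)}{w-v}=1-\frac{\varepsilon}{wv^2}-\frac{\varepsilon}{w^2v}
\]
does not vanish for $|w|,|v|>\rho_0:=(2|\varepsilon|)^{1/3}=\rho\,\eta^{2/3}$. Thus~\eqref{hyp} holds as soon as $\eta<\rho^{3/(4\tau)}$, and in particular for every shell considered there.
\end{remark}

\subsection{Main results}
By Remark~\ref{family}, the following statements contain the three main theorems of \cite{alexopoulos}.

\begin{theorem}[Power classification]\label{mainpower}
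As $\ell\downarrow0$:
\begin{enumerate}
\item if $0<\alpha\le2-1/\tau$, then $E\to+\infty$;
\item if $\max(0,2-1/\tau)<\alpha\le1/\tau$, then $\limsup E=+\infty$ and $\liminf E=0$;
\item if $\alpha>1/\tau$, then $E\to0$.
\end{enumerate}
\end{theorem}

For $p\ge1$ the second range is empty and the only threshold is $\alpha=1$. For $p\le1/2$ the first range is empty. A \emph{divergent-power sequence} is a sequence of positive losses tending to zero along which $E\to+\infty$. By Theorem~\ref{mainpower}, such sequences exist exactly when $\alpha\le1/\tau$.

\begin{theorem}[Sharp localisation]\label{mainlocal}
Along every divergent-power sequence,
\begin{equation}\label{upper}
 \frac{S_r}{E}\to0\quad\text{for each }r>r_c\qquad\text{and}\qquad
 \frac{u_\ell}{\sqrt E}\to0\quad\text{in }H^1_{\rm loc}(\OO_{r_c}),
\end{equation}
whereas
\begin{equation}\label{lower}
 \liminf\frac{S_{r_c}}{E}>0\qquad\text{and}\qquad
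 \frac{S_r}{E}\to+\infty\quad\text{for each }1<r<r_c .
\end{equation}
In particular, $S_r/E\to0$ if and only if $r>r_c$.
\end{theorem}

In \cite{alexopoulos}, the sharpness assertion~\eqref{lower} is proved for one particular sequence.

\begin{theorem}[Endpoint energy]\label{mainendpoint}
Let $0<p<1$ and $0<\alpha\le1/p$. For all large $n$, the crossing equation
\begin{equation}\label{crossings}
 |\re\zeta(\ell_n)|=\rho^n,\qquad\text{where}\qquad
 \zeta(\ell)=\frac{1+s_\ell}{1-s_\ell}=\frac{c\ell^p+i\ell}{2-c\ell^p-i\ell},
\end{equation}
has a unique small positive solution $\ell_n$. These losses decrease to zero, and
\[
 \lim_{n\to\infty}\frac{S_{r_c}(\ell_n)}{E(\ell_n)}=\frac12\left(\frac{|c|}2\right)^{1/p}.
\]
\end{theorem}

\begin{remark}[Confocal ellipses]
For $\Psi(w)=w+\rho_0^2/w$, the interfaces are confocal ellipses of elliptic radii $\xi_i=\log(\rho/\rho_0)$ and $\xi_e=\log(1/\rho_0)$. If $p\ge1$, then~\eqref{hyp} reads $\xi_e<3\xi_i$, and $\alpha=1$ places the source at elliptic radius $(3\xi_e-\xi_i)/2$. For the undetuned problem, this is the critical source radius found in \cite{chung} when $\xi_e\le3\xi_i$. A different radius is found there when $\xi_e>3\xi_i$.
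\end{remark}

\section{Conformal coefficient formulation}\label{conformal}
We expand the solution of~\eqref{pde} in the polar coordinates $w=re^{i\theta}$. Write $\zeta=\zeta(\ell)$, $y=\im\zeta$ and $t_n=\rho^n$. From $1+\zeta=2/(1-s_\ell)$ and the definitions of $r_c$ and $\alpha$,
\begin{equation}\label{scales}
 s_\ell(1+\zeta)=\zeta-1,\qquad 2y=\ell|1+\zeta|^2\sim\ell,\qquad |\zeta|\asymp\ell^\tau,\qquad
 r_c^{-2n}=t_n^{1/\tau},\qquad R^{-2n}=t_n^\alpha .
\end{equation}

\subsection{Expansions and energies}
In the expansions below, a coefficient $X_n$ is a complex linear combination of $\cos n\theta$ and $\sin n\theta$. For a sequence $X=(X_n)_{n\ge1}$ and $r>0$, put
\[
 \|X_n\|^2=n\int_0^{2\pi}|X_n(\theta)|^2\,d\theta\qquad\text{and}\qquad
 \|X\|_r^2=\sum_{n\ge1}r^{-2n}\|X_n\|^2 .
\]
If $V=\text{const}+\sum_{n\ge1}(X_nr^n+Y_nr^{-n})$ is harmonic near the circle of radius $r$, orthogonality gives
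\begin{equation}\label{green}
 \re\int_0^{2\pi}\overline V\,r\partial_rV\,d\theta=\sum_{n\ge1}r^{2n}\|X_n\|^2-\sum_{n\ge1}r^{-2n}\|Y_n\|^2,
\end{equation}
because the cross terms are purely imaginary. Both series converge, since their terms decay exponentially.

\begin{lemma}[Mode expansions]\label{expansions}
There is $r_1>1$ such that, for a constant $C_\ell$,
\begin{equation}\label{series}
 u_\ell(\Psi(re^{i\theta}))=C_\ell+\sum_{n\ge1}
 \begin{cases}
 a_n(r/\rho)^n+e_n(\rho/r)^n,&\rho_0<r<\rho,\\
 (1+\zeta)\big(b_nr^n+q_n(\rho/r)^n\big),&\rho<r<1,\\
 A_nr^n+h_nr^{-n},&1<r<r_1 .
 \end{cases}
\end{equation}
The incident coefficients $A_n$ are independent of $\ell$, and $\|A_n\|^2\asymp nt_n^\alpha$. For all $r>1$ we have $(u_\ell-F)\circ\Psi=\sum_{n\ge1}(h_n-d_n)r^{-n}$, where $d$ is independent of $\ell$ and $\sum\|d_n\|^2<\infty$. Finally,
\begin{equation}\label{energies}
 E=2y\sum_{n\ge1}(1-t_n^2)\big(\|b_n\|^2+\|q_n\|^2\big)\qquad\text{and}\qquad S_r=\|h-d\|_r^2 .
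\end{equation}
\end{lemma}
\begin{proof}
This is proved in Appendix~\ref{proof:expansions}.
\end{proof}

\subsection{The response of the shell}
The shell is excited by $A_n$ from outside and by $e_n$ from inside. The transmission conditions determine the other four coefficients, one index at a time.

\begin{lemma}[Reflection and transmission]\label{interfaces}
For every $n\ge1$,
\begin{gather}
 \binom{b_n}{q_n}=\frac{A_n}{\zeta^2-t_n^2}\binom{\zeta}{-t_n}+\frac{e_n}{\zeta^2-t_n^2}\binom{-t_n}{\zeta},\label{shell}\\
 h_n=\lambda_nA_n+\nu_ne_n,\qquad a_n=\nu_nA_n+\lambda_ne_n,\qquad\text{where}\quad
 \lambda_n=\frac{\zeta(1-t_n^2)}{\zeta^2-t_n^2},\quad \nu_n=\frac{t_n(\zeta^2-1)}{\zeta^2-t_n^2}.\label{scatter}
\end{gather}
\end{lemma}
\begin{proof}
This is proved in Appendix~\ref{proof:interfaces}.
\end{proof}

The two terms in~\eqref{shell} have norms $\mu_n\|A_n\|$ and $\mu_n\|e_n\|$, where the amplification factor $\mu_n>0$ is given by
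\begin{equation}\label{mu}
 \mu_n^2=\frac{|\zeta|^2+t_n^2}{|\zeta^2-t_n^2|^2}=\frac12\left(\frac1{|\zeta-t_n|^2}+\frac1{|\zeta+t_n|^2}\right).
\end{equation}
Once $|\zeta|\le1$, these formulas show that
\begin{equation}\label{trivial}
 |\lambda_n|\le\mu_n,\qquad|\nu_n|\le2\mu_n\qquad\text{and}\qquad\mu_n\le1/y .
\end{equation}

\subsection{The response of the core}
The core determines $e$ from $a$ in a way that couples different indices. We do not compute this relation, since the following inequality is enough. From now on, fix $r_*$ with $r_c<r_*<\rho/\rho_0$, as~\eqref{hyp} allows.

\begin{proposition}[Area inequality]\label{area}
We have $\|e\|_{1/r_*}\le\|a\|_{r_*}<\infty$.
\end{proposition}
\begin{proof}
The potential $u_\ell$ is harmonic near the closure of $D=D_{\rho/r_*}$. On $\partial D$, the flux element $\partial_{\mathbf n}u_\ell\,ds$ equals $r\partial_r(u_\ell\circ\Psi)\,d\theta$. Green's identity and~\eqref{green}, applied to the first line of~\eqref{series} at $r=\rho/r_*$, give
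\[
 0\le\int_D|\nabla u_\ell|^2=\re\int_{\partial D}\overline{u_\ell}\,\partial_{\mathbf n}u_\ell\,ds=\|a\|_{r_*}^2-\|e\|_{1/r_*}^2,
\]
with both terms finite.
\end{proof}

\section{Uniform comparison with the circular shell}\label{sec:uniform}
For a circular shell, $e=d=0$. We define the circular energies by dropping these two sequences from~\eqref{energies}--\eqref{scatter} and keeping $A$. With $\omega_n=\mu_n^2\|A_n\|^2$, set
\[
 E^0=2y\sum_{n\ge1}(1-t_n^2)\,\omega_n,\qquad
 S_r^0=\sum_{n\ge1}r^{-2n}|\lambda_n|^2\|A_n\|^2\qquad\text{and}\qquad
 W_r=\sum_{n\ge1}r^{-2n}\omega_n .
\]
By~\eqref{trivial}, $W_r$ dominates $S_r^0$ term by term. It will also bound the errors. Let $m=m(\ell)\ge1$ be an index minimizing $\big||\zeta|-t_m\big|$. Only this mode can be close to resonance.

\begin{lemma}[Nearest pole]\label{pole}
We have $t_m\asymp|\zeta|$, and hence $r_c^{-2m}=t_m^{1/\tau}\asymp\ell$ and $m\asymp\log(1/\ell)$. Moreover,
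\[
 \frac1{t_m}\lesssim\mu_m\lesssim\frac1\ell,\qquad
 \mu_n\lesssim\frac1{\max(t_n,t_m)}\quad\text{for }n\ne m,\qquad\text{and}\qquad
 \mu_n\lesssim r_c^{2n}\quad\text{for all }n .
\]
\end{lemma}
\begin{proof}
This is proved in Appendix~\ref{proof:pole}.
\end{proof}

The shell thus amplifies the $n$th mode by $O(r_c^{2n})$, while the two weights in the area inequality differ by the larger factor $r_*^{2n}$. This gives the main estimate of the paper.

\begin{proposition}[Comparison]\label{comparison}
As $\ell\downarrow0$,
\[
 \big|\sqrt E-\sqrt{E^0}\big|^2=o(W_{r_*})\qquad\text{and}\qquad
 \big|\sqrt{S_r}-\sqrt{S_r^0}\big|^2\lesssim1+W_{r_*}\quad\text{for }r\ge r_c .
\]
\end{proposition}
\begin{proof}
Put $\delta=\sup_{n\ge1}r_*^{-2n}\big(|\lambda_n|+y\mu_n^2\big)$. For fixed $n$, the $n$th term tends to zero with $\ell$. By~\eqref{trivial} and Lemma~\ref{pole}, it is also at most $2r_*^{-2n}\mu_n\lesssim(r_c/r_*)^{2n}$. Hence $\delta\to0$.

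Insert $a_n=\nu_nA_n+\lambda_ne_n$ into Proposition~\ref{area}:
\[
 \|e\|_{1/r_*}\le\|(\nu_nA_n)\|_{r_*}+\|(\lambda_ne_n)\|_{r_*}\le2\sqrt{W_{r_*}}+\delta\,\|e\|_{1/r_*}.
\]
The left side is finite, so $\|e\|_{1/r_*}^2\le16\,W_{r_*}$ once $\delta\le1/2$. Now substitute~\eqref{shell} and~\eqref{scatter} into~\eqref{energies} and use the triangle inequality:
\begin{align*}
 \big|\sqrt E-\sqrt{E^0}\big|^2&\le2y\sum_{n\ge1}\mu_n^2\|e_n\|^2\le2\delta\,\|e\|_{1/r_*}^2,\\
 \big|\sqrt{S_r}-\sqrt{S_r^0}\big|&\le\|d\|_r+\|(\nu_ne_n)\|_r\lesssim1+\|e\|_{1/r_*}.
\end{align*}
The last step uses $r^{-n}|\nu_n|\lesssim r_c^{\,n}\le r_*^{\,n}$ for $r\ge r_c$.
\end{proof}

\section{Positive sums and proof of the power classification}\label{sec:power}
It remains to estimate explicit sums. We measure the nearest pole and the background by
\[
 P=2y\,\omega_m\asymp\ell\,m\,t_m^\alpha\mu_m^2\qquad\text{and}\qquad B=\ell\,m\,t_m^{\alpha-2}.
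\]
The two bounds on $\mu_m$ in Lemma~\ref{pole}, together with $t_m\asymp\ell^\tau$, give
\begin{equation}\label{envelopes}
 m\,\ell^{1+\tau(\alpha-2)}\asymp B\lesssim P\lesssim m\,\ell^{\tau\alpha-1}.
\end{equation}

\begin{lemma}[Geometric sums]\label{sums}
We have
\begin{align}
 E^0&=(1-t_m^2)P+O(B)+o(1),\label{sumE}\\
 \sum_{n\ne m}r_c^{-2n}\omega_n&\lesssim1+mB,\label{sumcrit}\\
 W_r&=O(1)+o(P)\qquad\text{for each fixed }r>r_c .\label{sumW}
\end{align}
\end{lemma}
\begin{proof}
This is proved in Appendix~\ref{proof:sums}.
\end{proof}

When $p<1$, both ends of~\eqref{envelopes} are attained.

\begin{lemma}[Crossings and gaps]\label{gaps}
Let $p<1$. The crossings $\ell_n$ in~\eqref{crossings} are well defined for large $n$ and decrease to zero. Along them, $t_m\sim|\zeta|\sim|c|\ell^p/2$ and $P\asymp m\ell^{p\alpha-1}$. Along another sequence of losses tending to zero, $P\asymp B$.
\end{lemma}
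\begin{proof}
This is proved in Appendix~\ref{proof:gaps}.
\end{proof}

The comparison transfers information on the single number $P$ to the physical shell.

\begin{proposition}[Reduction to one mode]\label{reduction}
Along any sequence of losses tending to zero:
\begin{enumerate}
\item if $P\to0$, then $E\to0$;
\item $E\to+\infty$ if and only if $P\to+\infty$, and in that case
\begin{equation}\label{leading}
 E\sim E^0\asymp P\qquad\text{and}\qquad\sqrt{S_r}=\sqrt{S_r^0}+o(\sqrt P)\quad\text{for }r\ge r_c .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Keeping only the $m$th term gives $E^0\ge(1-\rho^2)P$, while~\eqref{sumE} and~\eqref{envelopes} give $E^0\lesssim P+o(1)$. By Proposition~\ref{comparison} and~\eqref{sumW} at the radius $r_*$,
\[
 \sqrt E=\sqrt{E^0}+o(1+\sqrt P)\qquad\text{and}\qquad\sqrt{S_r}=\sqrt{S_r^0}+O(1)+o(\sqrt P).
\]
In particular $1+E\asymp1+P$, and all the assertions follow.
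\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainpower}]
By Proposition~\ref{reduction}, it suffices to prove the theorem with $P$ in place of $E$. Recall that $m\asymp\log(1/\ell)$. The left side of~\eqref{envelopes} tends to $+\infty$ if $\alpha\le2-1/\tau$ and to $0$ otherwise. The right side tends to $+\infty$ if $\alpha\le1/\tau$ and to $0$ otherwise. This settles the first and third ranges. The second range is nonempty only if $\tau=p<1$. In that range, Lemma~\ref{gaps} supplies one sequence with $P\to+\infty$ and another with $P\to0$.
\end{proof}

\begin{remark}[Scope]
When the power tends to zero, \cite{alexopoulos} also obtains the two-sided rate $E\asymp E^0$ as an intermediate result. The three theorems do not require it, and we do not claim it under~\eqref{hyp}.
\end{remark}

\section{Proof of sharp normalized localisation}\label{sec:localisation}
By~\eqref{leading}, it is enough to know $S_r^0/P$ for $r\ge r_c$. The smaller radii will follow by convexity. By~\eqref{scatter} and~\eqref{mu}, the $m$th term of $S_{r_c}^0$ equals $\Theta P$, where
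\begin{equation}\label{theta}
 \Theta=\frac{t_m^{1/\tau}}{2y}\cdot\frac{(1-t_m^2)^2|\zeta|^2}{|\zeta|^2+t_m^2}.
\end{equation}
Lemma~\ref{pole} shows that $\Theta\asymp1$.

\begin{proof}[Proof of Theorem~\ref{mainlocal}]
Along a divergent-power sequence, $P\to+\infty$ and~\eqref{leading} holds. If $r>r_c$, then $S_r^0\le W_r=o(P)$ by~\eqref{sumW}, so $S_r/E\to0$.

Every compact subset of $\OO_{r_c}$ lies in a ring $K=\Psi(\{r<|w|<r'\})$ with $r_c<r<r'<\infty$. The function $v=(u_\ell-F)\circ\Psi$ has mean zero on each circle, so $\int|v|^2d\theta\le\int|\partial_\theta v|^2d\theta$. Since $\Psi'$ is bounded on the annulus, this gives $\|u_\ell-F\|_{H^1(K)}^2\lesssim S_r=o(E)$. The field $F$ is smooth and independent of $\ell$, and~\eqref{upper} follows.

At the critical radius, $S_{r_c}^0\ge\Theta P\asymp P$, so~\eqref{leading} gives $\liminf S_{r_c}/E>0$. Finally, let $1<r<r_c$ and put $\tilde r=r_c^2/r>r_c$. The Cauchy--Schwarz inequality in~\eqref{energies} yields the $L^2$ form of Hadamard's three-circles inequality,
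\[
 \left(\frac{S_{r_c}}E\right)^2\le\frac{S_r}E\cdot\frac{S_{\tilde r}}E .
\]
The left side stays away from zero and the last factor tends to zero. Hence $S_r/E\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainendpoint}]
Lemma~\ref{gaps} provides the crossings. Along them, $P\asymp m\ell^{p\alpha-1}\to+\infty$ and $mB/P\asymp m\ell^{2-2p}\to0$. Therefore $E^0\sim P$ by~\eqref{sumE}, and $S_{r_c}^0=\Theta P+o(P)$ by~\eqref{sumcrit}. Now~\eqref{leading} gives $S_{r_c}/E=\Theta+o(1)$. Since $t_m\sim|\zeta|\sim|c|\ell^p/2$ and $2y\sim\ell$, the two factors in~\eqref{theta} tend to $(|c|/2)^{1/p}$ and $1/2$.
\end{proof}

\appendix
\section{Proofs of Section~\ref{conformal}}
\subsection{Proof of Lemma~\ref{expansions}}\label{proof:expansions}
\begin{proof}
Choose $1<r_1<R$ so that $D_{r_1}$ misses the disk about $z_0$ that supports the source. By conformal invariance, $U=u_\ell\circ\Psi$ is a weak solution of $\nabla\cdot(\sigma\nabla U)=0$ on $\rho_0<|w|<r_1$, where $\sigma=\sigma_\ell\circ\Psi$ is radial. Testing with functions $\psi(r)e^{-ik\theta}$ shows that each angular Fourier coefficient $U_k\in H^1_{\rm loc}(\rho_0,r_1)$ satisfies
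\begin{equation}\label{ode}
 (r\sigma U_k')'=k^2\sigma U_k/r .
\end{equation}
For $k\ne0$, $U_k$ is thus a combination of $r^{k}$ and $r^{-k}$ on each of the three intervals. For $k=0$, the quantity $2\pi r\sigma U_0'$ is constant. When $r<\rho$ it is the flux of $u_\ell$ through $\partial D_r$, which vanishes because $u_\ell$ is harmonic in the core. Hence $U_0$ is constant. Since $1+\zeta\ne0$, this proves~\eqref{series}.

By the mean value property, $\log|\cdot|*\chi=\log|\cdot|$ outside the disk supporting $\chi$. Differentiating gives $F(z)=\frac1{2\pi}\re\frac1{z-z_0}$ in $D_{r_1}$. Because $\Psi$ is univalent,
\[
 \frac1{\Psi(w)-z_0}=\frac1{\Psi'(R)(w-R)}+g(w),
\]
where $g$ is holomorphic on $|w|>\rho_0$ and vanishes at infinity. Write $\frac1{2\pi}\re g=\sum_{n\ge1}d_nr^{-n}$. The $d_n$ decay exponentially since $\rho_0<1$. Expanding $1/(w-R)$ in powers of $w$, we see that on $1<r<r_1$ the function $F\circ\Psi$ has decaying coefficients $d_n$ and growing coefficients
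\begin{equation}\label{incident}
 -\frac1{2\pi}\re\frac{e^{in\theta}}{\Psi'(R)R^{n+1}},\qquad\text{of squared norm}\qquad
 \frac{n\,t_n^\alpha}{4\pi R^2|\Psi'(R)|^2}.
\end{equation}
The function $(u_\ell-F)\circ\Psi$ is harmonic on $|w|>1$ and vanishes at infinity, so it has only decaying modes. Therefore $A_n$ is given by~\eqref{incident}, and $(u_\ell-F)\circ\Psi=\sum(h_n-d_n)r^{-n}$.

The Dirichlet integral is conformally invariant, and over an annulus it equals the increment of~\eqref{green} between the two radii. Letting these tend to $\rho$ and $1$, monotone convergence gives
\[
 \int_{\Omega_s}|\nabla u_\ell|^2=|1+\zeta|^2\sum_{n\ge1}(1-t_n^2)\big(\|b_n\|^2+\|q_n\|^2\big).
\]
By~\eqref{scales}, this is the formula for $E$. The same calculation for $(u_\ell-F)\circ\Psi$ between $r$ and $\infty$ gives the formula for $S_r$.
\end{proof}

\subsection{Proof of Lemma~\ref{interfaces}}\label{proof:interfaces}
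\begin{proof}
By~\eqref{ode}, $U_k$ and $r\sigma U_k'$ are continuous. Drop the index $n$ and recall that $s_\ell(1+\zeta)=\zeta-1$. Continuity at $r=1$ (left column) and at $r=\rho$ (right column) reads
\begin{align*}
 A+h&=(\zeta+1)(b+tq),& a+e&=(\zeta+1)(tb+q),\\
 A-h&=(\zeta-1)(b-tq),& a-e&=(\zeta-1)(tb-q).
\end{align*}
Adding and subtracting gives
\[
 A=\zeta b+tq,\qquad e=tb+\zeta q,\qquad h=b+\zeta tq,\qquad a=q+\zeta tb .
\]
The first two equations have determinant $\zeta^2-t^2$, which is nonzero because $y>0$. Their solution is~\eqref{shell}. Substituting it into the last two gives~\eqref{scatter}.
\end{proof}

\section{Proofs of Sections~\ref{sec:uniform} and~\ref{sec:power}}
\subsection{Proof of Lemma~\ref{pole}}\label{proof:pole}
\begin{proof}
For small $\ell$, $t_m$ is one of two consecutive powers of $\rho$ that enclose $|\zeta|$. Thus $t_m\asymp|\zeta|\asymp\ell^\tau$. By~\eqref{mu},
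\begin{equation}\label{mubounds}
 \big||\zeta|-t_n\big|\le1/\mu_n\le|\zeta|+t_n .
\end{equation}
Together with $\mu_m\le1/y$, this gives the bounds on $\mu_m$. For $n\ne m$, the choice of $m$ and the triangle inequality give
\[
 \big||\zeta|-t_n\big|\ge\tfrac12|t_n-t_m|\ge\tfrac12(1-\rho)\max(t_n,t_m),
\]
so $\mu_n\lesssim1/\max(t_n,t_m)$. Finally, $\mu_n\lesssim t_n^{-1}\le t_n^{-1/\tau}=r_c^{2n}$ for $n\ne m$, and $\mu_m\lesssim1/\ell\asymp r_c^{2m}$.
\end{proof}

\subsection{Proof of Lemma~\ref{sums}}\label{proof:sums}
\begin{proof}
Fix $r\ge1$ and put $\gamma=\rho^{\alpha-2}r^{-2}$, so that $\rho^2\gamma<1$ and $m\gamma^m=r^{-2m}B/\ell$. By Lemma~\ref{pole} and $\|A_n\|^2\asymp nt_n^\alpha$,
\[
 \sum_{n\ne m}r^{-2n}\omega_n\lesssim\sum_{n<m}n\gamma^n+\rho^{-2m}\sum_{n>m}n(\rho^2\gamma)^n
 \lesssim\sum_{n\le m}n\gamma^n\lesssim
 \begin{cases}1,&\gamma<1,\\ m^2,&\gamma=1,\\ m\gamma^m,&\gamma>1.\end{cases}
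\]
In every case the right side is at most $m^2+m\gamma^m$. Taking $r=1$ and multiplying by $2y\sim\ell$ proves~\eqref{sumE}, since $\ell m^2\to0$. The right side is also at most $1+m^2\gamma^m$. As $\ell\asymp r_c^{-2m}$, we obtain
\[
 \sum_{n\ne m}r^{-2n}\omega_n\lesssim1+m(r_c/r)^{2m}B\qquad\text{and}\qquad
 r^{-2m}\omega_m\asymp(r_c/r)^{2m}P .
\]
For $r=r_c$, the first estimate is~\eqref{sumcrit}. For $r>r_c$, adding the two proves~\eqref{sumW}, because $B\lesssim P$ and $m(r_c/r)^{2m}\to0$.
\end{proof}

\subsection{Proof of Lemma~\ref{gaps}}\label{proof:gaps}
\begin{proof}
We have $\zeta(0)=0$ and
\[
 \ell^{1-p}\zeta'(\ell)=\frac{2(cp+i\ell^{1-p})}{(2-c\ell^p-i\ell)^2}\longrightarrow\frac{cp}2\ne0 .
\]
Hence $|\re\zeta|$ is continuous and strictly increasing on some interval $[0,\ell_*]$, and $|\zeta|\sim|\re\zeta|\sim|c|\ell^p/2$. For large $n$, equation~\eqref{crossings} therefore has exactly one solution in this interval, and these solutions decrease to zero. Along them $|\zeta|\sim t_n$, so $m=n$ for large $n$. One of the distances $|\zeta\mp t_m|$ then equals $y$. Thus $\mu_m\asymp1/\ell$ and $P\asymp m\ell^{p\alpha-1}$.

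For the gaps, use the intermediate value theorem to choose losses tending to zero with $|\zeta|=(t_n+t_{n+1})/2$. Then $m\in\{n,n+1\}$ and $\big||\zeta|-t_m\big|\asymp t_m$. By~\eqref{mubounds}, $\mu_m\asymp1/t_m$, and so $P\asymp B$.
\end{proof}

\end{document}
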